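\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\mH}{\mathrm H}
\newcommand{\mL}{\mathrm L}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\Dens}{\mathcal D^{\rm ens}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\phi}{\varphi}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
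\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Interacting fermions on the one-dimensional torus]{$v$-representability and Hohenberg--Kohn theorem on the one-dimensional torus for interacting fermions with arbitrary particle number and spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Density functional theory, $v$-representability, Hohenberg--Kohn theorem, distributional potentials, degenerate ground states}
\subjclass[2020]{Primary: 81Q10; Secondary: 81V74, 35J10}

\begin{abstract}
We prove that every ground-state density of interacting fermions on the one-dimensional torus is strictly positive. The particle number and the spin are arbitrary, the external potential is any real element of $\mH^{-1}$, and the interaction is any real, infinitesimally form-bounded distribution. A magnetic flux is allowed, with one exception that we identify exactly. It follows that the ensemble $v$-representable densities are precisely the positive normalized $\mH^1$ functions and that the Hohenberg--Kohn theorem holds. The density-to-potential map is moreover locally Lipschitz, even at degenerate ground states, where it need not be differentiable. Earlier results of this kind required either no interaction, or spinless particles and a parity condition on their number. We also show that for \emph{pure-state} $v$-representability the parity condition cannot be removed: a single smooth pair interaction gives a counterexample for every even number of spinless fermions.
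\end{abstract}
\maketitle

\section{Introduction}

Ground-state density functional theory rests on two assertions. The first is that the density determines the external potential \cite{HK64}. The second is that the density of an interacting system is also the ground-state density of a non-interacting one \cite{KS65}. To justify the second, one has to find out which functions occur as ground-state densities for a given interaction. This is the $v$-representability problem.

On the torus $\T=\R/(2\pi\Z)$, Sutter, Penz, Ruggenthaler, van Leeuwen and Giesbertz \cite{SPR+24} showed that every function in
\begin{equation}\label{eq:DN}
\cD_N\coloneqq\Big\{\rho\in\mH^1(\T;\R):\ \int_\T\rho=N,\quad \rho(x)>0\ \text{ for all }x\in\T\Big\}
\end{equation}
is an ensemble ground-state density of $N$ interacting spin-$\frac12$ fermions, for some potential in $\mH^{-1}(\T)$. They left open whether other densities occur and whether the potential is unique. Corso \cite{Cor25a} settled both points for non-interacting spinless fermions and asked for an extension to interacting systems.

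That extension is known in part. For spinless fermions with pair interactions in $\mathrm W^{-1,p}$, $p>2$, the ground state is simple if $N$ is odd and the boundary conditions are periodic, or if $N$ is even and they are anti-periodic \cite{Cor25b}. Under this \emph{parity condition}, Corso \cite{Cor26a} proved that the ground-state densities are exactly those in $\cD_N$ and that the Hohenberg--Kohn theorem holds. Corso and Laestadius \cite{CL25} then showed that the density-to-potential map is locally Lipschitz, and even analytic. These papers also treat Neumann conditions on an interval. At positive temperature no parity condition is needed \cite{SPR+25}, since the Gibbs state involves all excited states. A further Hohenberg--Kohn theorem for non-interacting systems is the subject of \cite{Cor26b}.

The ground-state results above for interacting systems depend on a Perron--Frobenius theorem, which fails on the torus for even $N$ and, in general, for particles with spin. To our knowledge the following questions have therefore remained open.
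\begin{enumerate}[label=(\arabic*)]
\item Does every interacting ground-state density belong to $\cD_N$, and does it determine the potential \cite{SPR+24,Cor25a,Cor26a}?
\item Does the regularity of the density-to-potential map persist for even $N$ ``up to degeneracies'', as conjectured in \cite{CL25}?
\item For $N\ge2$ of the wrong parity, is every element of $\cD_N$ the density of a \emph{pure} ground state? This is asked in \cite{Cor26a}, where it is proved in the absence of interactions.
\end{enumerate}
We answer all three. Our contributions are as follows.
\begin{enumerate}[label=(\roman*)]
\item The answer to (1) is yes, for every $N$, every spin and every infinitesimally form-bounded local interaction. It stays yes in a magnetic flux, unless the flux is $\pi$ and $N$ is at most the number of spin states. In that case both statements can fail.
\item The density-to-potential map is locally Lipschitz on all of $\cD_N$, and analytic where the ground state is simple. At degenerate ground states it can fail to be differentiable.
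\item The answer to (3) is no, for every $N\geq2$ of the wrong parity.
\end{enumerate}

\section{Main results}

\subsection{Notation}
Fix the particle number $N\ge1$, the number of spin states $q\geq1$, and a flux $\theta\in\R$. The setting of \cite{Cor25a} is $q=1$, $\theta=0$, and that of \cite{SPR+24} is $q=2$, $\theta=0$. A wave function is a family $\Psi=(\Psi_\sigma)$ of functions on $\R^N$, indexed by $\sigma\in\{1,\dots,q\}^N$, such that
\[
\Psi_\sigma(x+2\pi e_j)=\ee^{\ii\theta}\Psi_\sigma(x),\qquad \Psi_{\sigma\circ\tau}(x\circ\tau)=\sgn(\tau)\Psi_\sigma(x)
\]
for all $j$ and all permutations $\tau$. We call the first property quasi-periodicity. Norms are taken over $Q=(0,2\pi)^N$, and $\mathcal Q$ is the space of wave functions in $\mH^1_{\rm loc}(\R^N)$. We put
\[
\rho_{\Psi,\Phi}(x)=N\sum_\sigma\int_{(0,2\pi)^{N-1}}\overline{\Psi_\sigma(x,y)}\,\Phi_\sigma(x,y)\dd y,\qquad \rho_\Psi=\rho_{\Psi,\Psi}.
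\]

External potentials belong to $\cV=\mH^{-1}(\T;\R)$. We identify $\cV$ modulo constants with $\cV_0=\{v\in\cV:v(1)=0\}$. For potentials $\norm{\cdot}$ is the $\mH^{-1}$ norm, and for wave functions it is the $\mL^2$ norm.

A real distribution $V$ on $\T^N$ is \emph{infinitesimally form-bounded} if for each $\epsilon>0$ there is $C_\epsilon$ with
\begin{equation}\label{eq:ifb}
|V(|f|^2)|\le\epsilon\norm{\nabla f}^2+C_\epsilon\norm f^2\qquad\text{for all }f\in C^\infty(\T^N).
\end{equation}
The class $\cW$ of interactions consists of all families $W=(W_\sigma)$ of such distributions with $W_{\sigma\circ\tau}(x\circ\tau)=W_\sigma(x)$. It contains $\sum_{i<j}w(x_i-x_j)$ for real even $w\in\mH^{-1}(\T)$, and the pair interactions of \cite{Cor25b,Cor26a}. It also contains many-body terms and terms that depend on the spin labels.

For $W\in\cW$ and $v\in\cV$, let $H_N(v)=-\Delta+W+\sum_jv(x_j)$ be the self-adjoint operator with form
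\[
\fa_v(\Psi,\Phi)=\inner{\nabla\Psi,\nabla\Phi}+\sum_\sigma W_\sigma[\Psi_\sigma,\Phi_\sigma]+v(\rho_{\Psi,\Phi}),\qquad\Psi,\Phi\in\mathcal Q;
\]
see Section~\ref{sec:background}. Its spectrum is discrete, and $E(v)$ denotes its lowest eigenvalue. Ground states are always normalized. The set $\Dens(v)$ of ensemble ground-state densities is the convex hull of the densities of the ground states. It is compact, because the ground-state space has finite dimension. Finally, we say that
\[
(N,q,\theta)\text{ is \emph{exceptional} if}\quad \ee^{\ii\theta}=-1\quad\text{and}\quad N\le q.
\]
In particular, periodic systems are never exceptional.

\subsection{Main results}
The central result is the following.

\begin{theorem}[Positivity of the density]\label{thm:positive}
Suppose that $(N,q,\theta)$ is not exceptional, and let $W\in\cW$ and $v\in\cV$. Then every ground state $\Psi$ of $H_N(v)$ satisfies $\rho_\Psi(x)>0$ for all $x\in\T$.
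\end{theorem}

This is a one-dimensional phenomenon. In $\R^3$, a two-electron ground-state density in the triplet sector can vanish along a line \cite{CDG+26}.

\begin{theorem}[Characterization of $v$-representable densities]\label{thm:rep}
Suppose that $(N,q,\theta)$ is not exceptional and let $W\in\cW$. Then $\bigcup_{v\in\cV}\Dens(v)=\cD_N$.
\end{theorem}

The new inclusion is ``$\subset$''. The other one is the theorem of \cite{SPR+24}, whose proof we adapt to the present setting.

\begin{theorem}[Hohenberg--Kohn theorem and stability]\label{thm:HK}
Suppose that $(N,q,\theta)$ is not exceptional and let $W\in\cW$.
\begin{enumerate}[label=(\roman*)]
\item If $\Dens(v)\cap\Dens(v')\neq\emptyset$, then $v-v'$ is constant. Hence each $\rho\in\cD_N$ lies in $\Dens(v_\rho)$ for exactly one $v_\rho\in\cV_0$.
\item For every $\rho_0\in\cD_N$ there is $C>0$ such that, for all $\rho,\rho'\in\cD_N$ close enough to $\rho_0$ in $\mH^1$,
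\begin{gather}
\norm{v_\rho-v_{\rho'}}\le C\norm{\rho-\rho'}_{\mH^1},\label{eq:lip}\\
C^{-1}\dist_{\mH^1}\big(\rho,\Dens(v_{\rho_0})\big)\le\norm{v_\rho-v_{\rho_0}}\le C\dist_{\mH^1}\big(\rho,\Dens(v_{\rho_0})\big).\label{eq:twosided}
\end{gather}
\item The Lieb functional $F(\rho)=\sup_{v\in\cV}\{E(v)-v(\rho)\}$ is Fr\'echet differentiable on $\cD_N$, with locally Lipschitz derivative $-v_\rho$.
\item If the ground state of $H_N(v_{\rho_0})$ is simple, then $\rho\mapsto v_\rho$ is real-analytic near $\rho_0$.
\end{enumerate}
\end{theorem}

Apply these theorems to $W$ and to $0$. Every interacting ground-state density then has a unique ensemble Kohn--Sham potential. The difference of the two Lieb functionals, which is the Hartree-exchange-correlation energy, is of class $C^{1,1}_{\rm loc}$ on $\cD_N$.

\begin{remark}[The exceptional case must be excluded]
Let $\ee^{\ii\theta}=-1$, $N\le q$ and $W=0$. Multiply $\prod_j\sin(x_j/2)$ by an antisymmetric spin state. Since $-\Delta\ge N/4$ on anti-periodic functions, the result is a ground state of $H_N(\alpha\delta_0)$ for every $\alpha\ge0$. Its density vanishes at $0$. So Theorems~\ref{thm:positive}, \ref{thm:rep} and \ref{thm:HK}(i) fail for every exceptional triple. For $N=1$ this example is in \cite{Cor26a}.
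\end{remark}

\begin{remark}[Lipschitz cannot be improved to differentiable]
Let $N=2$, $q=1$, $\theta=0$ and $W=0$. The ground states of $H_2(0)$ are the multiples of $1\wedge(a\ee^{\ii x}+b\ee^{-\ii x})$, so
\[
\Dens(0)=\{(2+\alpha\cos2x+\beta\sin2x)/2\pi:\ \alpha^2+\beta^2\le1\}.
\]
For $\rho_t=(2+t\cos2x)/2\pi$ we get $v_{\rho_t}=0$ when $|t|\le1$. By \eqref{eq:twosided}, $\norm{v_{\rho_t}}\ge c(t-1)$ for $t$ slightly above $1$. Thus $t\mapsto v_{\rho_t}$ is not differentiable at $t=1$.
\end{remark}

Our last result shows that ensembles are needed in Theorem~\ref{thm:rep}.

\begin{theorem}[Failure of pure-state $v$-representability]\label{thm:pure}
There is $\lambda>0$ with the following property. Let $q=1$, $N\ge2$, $\ee^{\ii\theta}=(-1)^N$ and $W=-\lambda\sum_{i<j}\cos(x_i-x_j)$. Then some $\rho\in\cD_N$ is not the density of a pure ground state of $H_N(v)$ for any $v\in\cV$.
\end{theorem}

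For $\ee^{\ii\theta}=(-1)^{N-1}$ and smooth pair interactions there is no such density \cite{Cor26a}. So for each $N\ge2$ the parity condition of that paper is sharp for pure states, although it is unnecessary for ensembles. That degeneracy can produce ensemble densities which are not pure goes back to Levy \cite{Lev82} and Lieb \cite{Lie83}.

\subsection{Outline of the paper}
Section~\ref{sec:background} collects facts about the forms and about perturbations of ground states.

Theorem~\ref{thm:positive} is proved in Section~\ref{sec:positive}. If $\rho_\Psi(0)=0$, then $\Psi$ is a ground state on the torus cut open at $0$, with Dirichlet conditions. There a Perron--Frobenius argument applies whatever the parity, and it fixes the phase of $\Psi$. We then blow $\Psi$ up at the point where \emph{all} particles sit at the cut. The limit is a non-zero harmonic function, odd in each variable. Oddness is compatible with the phase only in the exceptional case. No unique continuation theorem for $H_N(v)$ is needed.

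In Section~\ref{sec:HK} we deduce from positivity that $E$ is locally strongly concave, and we prove Theorems~\ref{thm:rep} and~\ref{thm:HK}. In Section~\ref{sec:pure} we prove Theorem~\ref{thm:pure}, first for $N=2$ by means of a triple level crossing, and then for larger $N$ by trapping $N-2$ particles in a narrow well.

\section{Mathematical background}\label{sec:background}

\subsection{Distributional potentials}
Let $V$ satisfy \eqref{eq:ifb}. By polarization, $V[f,g]\coloneqq V(\bar fg)$ extends to a bounded Hermitian form on $\mH^1(\T^N)$. Taking $f=1$ shows that $V\in\mH^{-1}(\T^N)$. For any form we abbreviate $V[f]=V[f,f]$, and $B_r$ is the ball of radius $r$ about $0\in\R^N$.

\begin{lemma}[Locality]\label{lem:local}
Let $f,g\in\mH^1(\T^N)$.
\begin{enumerate}[label=(\alph*)]
\item $V[\chi f,g]=V[f,\bar\chi g]$ for smooth $\chi$. If $f$ and $g$ are bounded, then $V[f,g]=V(\bar fg)$.
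\item $V[f]=V[|f|]$. If $fg=0$ a.e., then $V[f,g]=0$.
\item $|V[f,g]|\le\omega(r)\norm{\nabla f}\norm{\nabla g}$ for $f,g\in\mH^1_0(B_r)$ and $r\le1$, where $\omega(r)\to0$ as $r\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), mollify $f$ and $g$. If they are bounded, the mollifications are uniformly bounded, so their products converge to $\bar fg$ in $\mH^1$.

For (b), let $f_M=f\min(1,M/|f|)$. Then $V[f_M]=V[|f_M|]$ by (a), while $f_M\to f$ and $|f_M|\to|f|$ in $\mH^1$. If $fg=0$, then $|f+\zeta g|$, and hence $V[f+\zeta g]$, is the same for all $|\zeta|=1$. This gives $V[f,g]=0$.

For (c), \eqref{eq:ifb} and Poincar\'e's inequality give $|V[f]|\le(\epsilon+CC_\epsilon r^2)\norm{\nabla f}^2$, and the form is Hermitian.
\end{proof}

For quasi-periodic $f,g$ we define $V[f,g]$ by first removing the common factor $\ee^{\ii\theta(x_1+\dots+x_N)/2\pi}$. Functions in $\mH^1_0(Q)$ or $\mH^1_0(B_1)$ can be extended periodically or quasi-periodically. By (b) and polarization, the value of the form is the same in both cases.

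\subsection{Densities and Hamiltonians}
View $\Psi\in\mathcal Q$ as an $\mH^1$ function of $x_1$ with values in $\mL^2$ of the other variables. It is then continuous in $x_1$, and $\sup_{x}\norm{\Psi(x,\cdot)}^2\le C\norm\Psi\norm\Psi_{\mH^1}$. The product rule yields
\begin{equation}\label{eq:dens}
\norm{\rho_{\Psi,\Phi}}_{\mH^1}\le C\norm\Psi_{\mH^1}\norm\Phi_{\mH^1},\qquad \norm{\rho_\Psi}_{\mH^1}\le C\norm\Psi_{\mH^1}^{3/2}\norm\Psi^{1/2}.
\end{equation}
Moreover, $\rho_\Psi(x_0)=0$ if and only if all $\Psi_\sigma$ have zero trace on $\{x_1=x_0\}$.

The bounds \eqref{eq:dens} do not use antisymmetry. They show that $\sum_jv(x_j)$ satisfies \eqref{eq:ifb}, uniformly for $v$ in bounded subsets of $\cV$. A change of variables gives \eqref{eq:ifb} for $w(x_i-x_j)$ with $w\in\cV$ as well. The KLMN theorem \cite[Theorem X.17]{RS75} now defines $H_N(v)$, and its resolvent is compact. Locally uniformly in $v$ we have
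\begin{equation}\label{eq:coercive}
\tfrac12\norm\Psi_{\mH^1}^2-C\norm\Psi^2\le\fa_v[\Psi]\le C\norm\Psi_{\mH^1}^2 .
\end{equation}
The variational principle gives
\begin{equation}\label{eq:var}
E(v+u)\le E(v)+u(\rho)\qquad\text{for all }u\in\cV,\ \rho\in\Dens(v).
\end{equation}
By \eqref{eq:coercive}, ground states are locally uniformly bounded in $\mH^1$. So the concave function $E$ is locally Lipschitz.

\subsection{Perturbation of ground states}

\begin{lemma}\label{lem:pert}
For $v\in\cV$ there are $C,\delta>0$ such that the following holds when $\norm u\le\delta$. Every ground state $\Psi'$ of $H_N(v+u)$ lies within $\mH^1$ distance $C\norm u$ of a ground state of $H_N(v)$. Consequently $\dist_{\mH^1}(\rho',\Dens(v))\le C\norm u$ for all $\rho'\in\Dens(v+u)$.
\end{lemma}

\begin{proof}
Let $P$ project onto the ground-state space of $H_N(v)$, and put $\Xi=(1-P)\Psi'$. By the spectral gap, \eqref{eq:coercive} and the equation for $\Psi'$,
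\begin{align*}
c\norm\Xi_{\mH^1}^2&\le\fa_v(\Xi,\Psi')-E(v)\inner{\Xi,\Psi'}\\
&=\big(E(v+u)-E(v)\big)\inner{\Xi,\Psi'}-u(\rho_{\Xi,\Psi'})\le C\norm u\norm\Xi_{\mH^1}.
\end{align*}
So $P\Psi'/\norm{P\Psi'}$ is the required ground state. The last claim follows from \eqref{eq:dens} and convexity.
\end{proof}

\begin{lemma}[First-order condition]\label{lem:first}
Let $\cU\subset\cV$ be a closed subspace, $v\in\cV$ and $\rho_*\in\mH^1(\T;\R)$. Suppose that $u\mapsto E(v+u)-u(\rho_*)$ has a local maximum on $\cU$ at $u=0$. Then some $\rho\in\Dens(v)$ satisfies $u(\rho)=u(\rho_*)$ for all $u\in\cU$.
\end{lemma}

\begin{proof}
Otherwise the image of $\Dens(v)-\rho_*$ in the dual of the Hilbert space $\cU$ is a compact convex set that misses $0$. Hence there is $u\in\cU$ with $u(\rho-\rho_*)\ge1$ for all $\rho\in\Dens(v)$. Take $\rho_t\in\Dens(v+tu)$. By \eqref{eq:var} at $v+tu$ and Lemma~\ref{lem:pert},
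\[
E(v+tu)-tu(\rho_*)-E(v)\ge t\,u(\rho_t-\rho_*)\ge t(1-Ct).
\]
This is positive for small $t>0$, a contradiction.
\end{proof}

\section{Positivity of the ground-state density}\label{sec:positive}

We first prove a Perron--Frobenius lemma with a quantitative bound. The test function is Moser's \cite{Mos61}; see \cite{JMV12} for its use with distributional potentials.

\begin{lemma}\label{lem:PF}
Let $\Omega\subset Q$ be open and convex, and let $V$ satisfy \eqref{eq:ifb}. Suppose that $\fb(f,g)=\inner{\nabla f,\nabla g}+V[f,g]$ is non-negative on $\mH^1_0(\Omega)$ and has a non-trivial kernel there. Then the kernel is spanned by one function $u$, which is positive almost everywhere. Moreover, $\log u\in\mH^1_{\rm loc}(\Omega)$ and
\begin{equation}\label{eq:log}
\norm{\eta\nabla\log u}\le C\norm\eta_{\mH^1}\qquad\text{for all real }\eta\in C_c^\infty(\Omega).
\end{equation}
\end{lemma}

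\begin{proof}
Let $u\geq0$ be a non-zero element of the kernel, and let $\delta>0$. Put $\ell=\log(u+\delta)$ and $t=u/(u+\delta)$, so that $0\le t\le1$ and $|\nabla t|\le|\nabla\ell|$. We test with $\phi=\eta^2/(u+\delta)$.

As $M\to\infty$, $u_M=\min(u,M)\to u$ and $u_M/(u+\delta)\to t$ in $\mH^1$. Lemma~\ref{lem:local}(a) therefore gives $V[u,\phi]=V(\eta^2t)=V[\eta,\eta t]$. The equation $\fb(u,\phi)=0$ becomes
\[
\norm{\eta\nabla\ell}^2=2\int\eta\nabla\eta\cdot\nabla\ell+V[\eta,\eta t]\le C\norm\eta_{\mH^1}\big(\norm\eta_{\mH^1}+\norm{\eta\nabla\ell}\big).
\]
Thus $\norm{\eta\nabla\ell}\le C\norm\eta_{\mH^1}$, with $C$ independent of $\delta$ and $\eta$.

Let $\Omega'\Subset\Omega$ be convex, open, and so large that $u\not\equiv0$ on $\Omega'$. On some subset of $\Omega'$ of positive measure, $\ell$ stays bounded as $\delta\to0$. By Poincar\'e's inequality, $\ell$ is then bounded in $\mH^1(\Omega')$. Letting $\delta\to0$ gives $\log u\in\mH^1(\Omega')$. Hence $u>0$ a.e.\ in $\Omega$, and \eqref{eq:log} holds.

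Since $V$ is real, the kernel is spanned by real functions. Let $f$ be one of them. Then $\fb[|f|]=\fb[f]=0$ by Lemma~\ref{lem:local}(b). As $\fb\ge0$, the function $|f|$ lies in the kernel, and so do $f_+$ and $f_-$. They cannot both be positive a.e., so one of them vanishes. Thus no two non-zero real elements of the kernel are orthogonal, and the kernel has dimension one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Suppose that a ground-state density $\rho_\Psi$ has a zero. The classes $\cV$ and $\cW$ are translation invariant, so we may assume $\rho_\Psi(0)=0$. We show that $(N,q,\theta)$ is exceptional.

Choose $\sigma$ with $\psi\coloneqq\Psi_\sigma\ne0$. Put $V=W_\sigma+\sum_jv(x_j)-E(v)$, and let $\fb$ be the corresponding form of Lemma~\ref{lem:PF}. The form $\fa_v$ makes sense without antisymmetry and is invariant under permutations. So the eigenvalue equation holds for test functions without symmetry:
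\begin{equation}\label{eq:EL}
\fb(\psi,\phi)=0\qquad\text{for all quasi-periodic }\phi\in\mH^1_{\rm loc}(\R^N).
\end{equation}
By antisymmetry, $\psi$ has zero trace on all hyperplanes $\{x_j\in2\pi\Z\}$, and on $\{x_i=x_j\}$ whenever $i\neq j$ and $\sigma_i=\sigma_j$.

\smallskip
\emph{Step 1: the phase of $\psi$.} As in \cite{Gir60,LM62,Cor25b}, we restrict to an ordered chamber. Let
\[
\mathcal C=\{x\in(0,\infty)^N:\ x_i<x_j\text{ whenever }i<j\text{ and }\sigma_i=\sigma_j\},\qquad\Omega=\mathcal C\cap Q.
\]
The images of $\Omega$ under the permutations that fix $\sigma$ tile $Q$, up to a null set. Hence $\psi1_\Omega\neq0$. The trace conditions give $\psi1_\Omega\in\mH^1_0(\Omega)$. By \eqref{eq:EL} and Lemma~\ref{lem:local}(b), $\fb(\psi1_\Omega,f)=0$ for all $f\in\mH^1_0(\Omega)$.

We claim that $\fb\ge0$ on $\mH^1_0(\Omega)$. Put $f\in\mH^1_0(\Omega)$ in the component $\sigma$, and let $\Phi\in\mathcal Q$ be the signed sum of its $N!$ permuted copies. Two different copies lie in different spin components or in disjoint chambers. By Lemma~\ref{lem:local}(b),
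\[
N!\,\fb[f]=\fa_v[\Phi]-E(v)\norm\Phi^2\ge0.
\]

Lemma~\ref{lem:PF} applies. After multiplying $\Psi$ by a constant phase, $\psi>0$ a.e.\ in $\Omega$, and $u=\psi|_\Omega$ satisfies \eqref{eq:log}. Antisymmetry then gives
\[
\psi(y)=\varepsilon(y)|\psi(y)|\quad\text{on }Q,\qquad\varepsilon(y)=\prod_{i<j,\ \sigma_i=\sigma_j}\sgn(y_j-y_i).
\]
For $x\in B_1$, let $n(x)$ be the number of negative coordinates of $x$. Let $\hat x\in Q$ be obtained by adding $2\pi$ to each of them. By quasi-periodicity,
\begin{equation}\label{eq:phase}
\psi=s|\psi|\quad\text{a.e.\ in }B_1,\qquad s(x)=\ee^{-\ii\theta n(x)}\varepsilon(\hat x).
\end{equation}
Note that $s(rx)=s(x)$ for $0<r\le1$.

\smallskip
\emph{Step 2: $\psi$ vanishes to finite order at the origin.} Fix a ball $A\Subset\mathcal C\cap B_1$, and let $A'$ be the convex hull of $A\cup\frac12A$. Choose $\eta\in C_c^\infty(\mathcal C\cap B_1)$ equal to $1$ on $A'$. Applying \eqref{eq:log} to $\eta(\cdot/r)$ gives
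\[
\int_{rA'}|\nabla\log\psi|^2\le Cr^{N-2}\qquad(0<r\le1).
\]
By Poincar\'e's inequality on $rA'$, the means of $\log\psi$ over $rA$ and over $\frac r2A$ differ by at most a constant independent of $r$. So the mean over $2^{-k}A$ is at least $-C(k+1)$. Jensen's inequality now gives constants $c>0$ and $D>1$ with
\[
M_k\coloneqq\int_{B_{2^{-k}}}|\psi|^2\ge cD^{-k}\qquad\text{for all }k\ge0.
\]
It follows that
\begin{equation}\label{eq:doubling}
M_k\le2D\,M_{k+1}\qquad\text{for infinitely many }k,
\end{equation}
since otherwise $M_k=O((2D)^{-k})$.

\smallskip
\emph{Step 3: blow-up.} We compare with a harmonic function at small scales, as is customary in the study of nodal sets (see e.g.\ \cite{CF85}). For $k$ as in \eqref{eq:doubling}, put $r=2^{-k}$ and $U_k(x)=r^{N/2}M_k^{-1/2}\psi(rx)$. Then
\[
\int_{B_1}|U_k|^2=1,\qquad\int_{B_{1/2}}|U_k|^2\ge\frac1{2D}.
\]
For real $\chi\in C_c^\infty(B_r)$, take $\phi=\chi^2\psi$ in \eqref{eq:EL}. The real part of that equation reads
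\[
\norm{\nabla(\chi\psi)}^2+V[\chi\psi]=\norm{\psi\nabla\chi}^2.
\]
We use Lemma~\ref{lem:local}(c) and rescale. For every real $\chi\in C_c^\infty(B_1)$ this gives
\[
(1-\omega(r))\norm{\nabla(\chi U_k)}^2\le\norm{\nabla\chi}_\infty^2 .
\]
So a subsequence of $U_k$ converges to some $U$, weakly in $\mH^1_{\rm loc}(B_1)$ and strongly in $\mL^2_{\rm loc}(B_1)$. The lower bound on $B_{1/2}$ gives $U\ne0$.

Given $\phi\in C_c^\infty(B_1)$, choose $\chi=1$ on its support. By \eqref{eq:EL} and Lemma~\ref{lem:local}(a),(c),
\[
|\inner{\nabla U_k,\nabla\phi}|\le\omega(r)\norm{\nabla(\chi U_k)}\norm{\nabla\phi}\longrightarrow0.
\]
Thus $U$ is harmonic in $B_1$. Traces are weakly continuous, so $U$ vanishes on each hyperplane $\{x_j=0\}$. By the Schwarz reflection principle $U(R_jx)=-U(x)$, where $R_j$ changes the sign of $x_j$.

\smallskip
\emph{Step 4: comparison of the phases.} Since $s$ is scale invariant, \eqref{eq:phase} passes to the limit: $U=s|U|$. The function $U$ is real-analytic and non-zero, so $U\neq0$ almost everywhere. Hence
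\[
s(R_jx)=-s(x)\qquad\text{for a.e.\ }x\in B_1\text{ and all }j.
\]
Take $x\in\mathcal C\cap B_1$, where $s(x)=1$. The $j$-th coordinate of $\widehat{R_jx}$ is $2\pi-x_j$, which exceeds all the others. Therefore
\[
-1=s(R_jx)=\ee^{-\ii\theta}(-1)^{k_j},\qquad k_j=\#\{i>j:\sigma_i=\sigma_j\}.
\]
As $k_N=0$, we get $\ee^{\ii\theta}=-1$, and then every $k_j$ is even. If a spin value occurred more than once in $\sigma$, its second to last occurrence would have $k_j=1$. So the $\sigma_j$ are distinct, and $N\le q$.
\end{proof}

\section{Representability and the Hohenberg--Kohn theorem}\label{sec:HK}

In this section $(N,q,\theta)$ is not exceptional. For $\rho\in\cD_N$ we set
\[
G_\rho(v)=E(v)-v(\rho).
\]
This function is concave and continuous, and it is unchanged when a constant is added to $v$.

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
The inclusion ``$\subset$'' follows from \eqref{eq:dens} and Theorem~\ref{thm:positive}.

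For the converse we use the duality idea of \cite{SPR+24}. Let $\rho\in\cD_N$. Choose $\delta>0$ so that $\rho'=\rho+h\ge\frac12\min\rho$ whenever $\int h=0$ and $\norm h_{\mH^1}\le\delta$. Following \cite{Har81,Lie83}, consider the orbitals
\[
\phi_k(x)=\sqrt{\rho'(x)/N}\,\exp\Big(\frac{\ii(2\pi k+\theta)}N\int_0^x\rho'\Big),\qquad k=1,\dots,N,
\]
all with the same spin. They are orthonormal, quasi-periodic, and bounded in $\mH^1$ uniformly in $h$. Their Slater determinant has density $\rho'$. Hence $E(v)\le C+v(\rho+h)$ for all $v$.

Minimizing over $h$ gives $G_\rho(v)\le C-\delta\norm v$ on $\cV_0$. So $G_\rho$ attains its maximum at some $v$ in the Hilbert space $\cV_0$. Lemma~\ref{lem:first} with $\cU=\cV$ yields $\rho\in\Dens(v)$.
\end{proof}

For $f\in\mH^1(\T;\R)$ write $\hat f(x)=\sum_jf(x_j)$. If $\Psi\in\mathcal Q$, then $\hat f\Psi\in\mathcal Q$ and $\norm{\hat f\Psi}_{\mH^1}\le C\norm f_{\mH^1}\norm\Psi_{\mH^1}$, because $f$ and $\rho_\Psi$ are bounded. By \eqref{eq:dens},
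\[
S_\Psi f\coloneqq\rho_{\Psi,\hat f\Psi}
\]
defines a bounded operator on $\mH^1(\T;\R)$, which depends continuously on $\Psi\in\mathcal Q$ in operator norm. The idea of using the compactness of its pair-density part comes from \cite{Cor26a,CL25}. The operator $S_\Psi$ is also studied in \cite{CDG+26}.

\begin{lemma}\label{lem:S}
If $\Psi\in\mathcal Q$ and $\rho_\Psi>0$ on $\T$, then $S_\Psi$ is invertible.
\end{lemma}

\begin{proof}
We have $S_\Psi f=\rho_\Psi f+Kf$, where
\[
Kf(x)=N\sum_\sigma\int\Big(\sum_{j=1}^{N-1}f(y_j)\Big)|\Psi_\sigma(x,y)|^2\dd y.
\]
Multiplication by $\rho_\Psi$ is invertible on $\mH^1(\T;\R)$. A derivative in $x$ does not fall on $f$, so $\norm{Kf}_{\mH^1}\le C\norm\Psi_{\mH^1}^2\norm f_\infty$. Hence $K$ is compact. By the Fredholm alternative it suffices to prove that $S_\Psi$ is injective.

If $S_\Psi f=0$, then $\norm{\hat f\Psi}^2=\int fS_\Psi f=0$. Differentiate $\hat f\Psi_\sigma=0$ in $x_1$ and multiply by $\overline{\Psi_\sigma}$. This gives $f'(x_1)|\Psi_\sigma|^2=0$ a.e., hence $f'\rho_\Psi=0$. So $f$ is constant, and $\hat f\Psi=0$ forces $f=0$.
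\end{proof}

\begin{lemma}[Strong concavity]\label{lem:concave}
For every $v_0\in\cV_0$ there are $c,\delta>0$ such that
\begin{equation}\label{eq:concave}
E(v')\le E(v)+(v'-v)(\rho)-c\norm{v'-v}^2
\end{equation}
for all $v,v'\in\cV_0$ at distance at most $\delta$ from $v_0$ and all $\rho\in\Dens(v)$.
\end{lemma}

\begin{proof}
By averaging, we may assume that $\rho=\rho_\Psi$ for a ground state $\Psi$ of $H_N(v)$. The ground states of $H_N(v_0)$ form a compact subset of $\mathcal Q$. On it, $S$ is invertible by Theorem~\ref{thm:positive} and Lemma~\ref{lem:S}. Lemma~\ref{lem:pert} and continuity then give $\norm{S_\Psi^{-1}}\le C$, uniformly in $v$ and $\Psi$, if $\delta$ is small.

Let $u=v'-v$ and $\tilde u=u-u(\rho)/N$. Then $\tilde u(\rho)=0$ and $E(v+\tilde u)=E(v')-u(\rho)$. Choose a real $h$ with
\[
\int h=0,\qquad\norm h_{\mH^1}=1,\qquad u(h)=-\norm u.
\]
Put $f=S_\Psi^{-1}h$ and $\Phi=\Psi+t\hat f\Psi$ for $t\ge0$. Since $\Psi$ is an eigenfunction of $H_N(v)$,
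\begin{align*}
\fa_{v+\tilde u}[\Phi]-E(v)\norm\Phi^2&=2t\,\tilde u(S_\Psi f)+t^2\big(\fa_{v+\tilde u}[\hat f\Psi]-E(v)\norm{\hat f\Psi}^2\big)\\
&\le-2t\norm u+C_1t^2,
\end{align*}
with a uniform constant $C_1$. Take $t=\norm u/C_1$. For small $\delta$ we have $0<\norm\Phi^2\le2$. Therefore $E(v+\tilde u)-E(v)\le-\norm u^2/(2C_1)$, which is \eqref{eq:concave}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HK}]
(i) Let $v\in\cV_0$ and $\rho\in\Dens(v)$. By \eqref{eq:concave}, $v$ is a strict local maximizer of the concave function $G_\rho$ on $\cV_0$. It is therefore the only maximizer, and so it is determined by $\rho$.

(ii) Let $c,\delta$ belong to $v_0=v_{\rho_0}$ in Lemma~\ref{lem:concave}, and suppose that $\norm{\rho-\rho_0}_{\mH^1}<c\delta$. For $u\in\cV_0$ with $\norm u=\delta$,
\[
G_\rho(v_0+u)-G_\rho(v_0)\le\delta\norm{\rho-\rho_0}_{\mH^1}-c\delta^2<0.
\]
By concavity, the maximizer $v_\rho$ satisfies $\norm{v_\rho-v_0}<\delta$.

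Now let $v,v'$ lie in this ball, and let $\rho\in\Dens(v)$ and $\rho'\in\Dens(v')$. Adding \eqref{eq:concave} to the same inequality with the roles exchanged gives
\begin{equation}\label{eq:monotone}
2c\norm{v-v'}^2\le(v'-v)(\rho-\rho')\le\norm{v-v'}\norm{\rho-\rho'}_{\mH^1}.
\end{equation}
This proves \eqref{eq:lip}. With $v'=v_0$ and arbitrary $\rho'\in\Dens(v_0)$, it proves the upper bound in \eqref{eq:twosided}. The lower bound is Lemma~\ref{lem:pert}.

(iii) Since $F(\rho)=G_\rho(v_\rho)$, we have
\[
-v_\rho(\rho'-\rho)\le F(\rho')-F(\rho)\le-v_{\rho'}(\rho'-\rho).
\]
Now use \eqref{eq:lip}.

(iv) The resolvent of $H_N(v)$, as a map from the dual of $\mathcal Q$ to $\mathcal Q$, is analytic in $v$ by the Neumann series. So is the Riesz projection of a simple eigenvalue. By \eqref{eq:dens}, the ground-state density is thus a real-analytic function of $v\in\cV_0$ near $v_0$, with values in $\mH^1$. By \eqref{eq:monotone}, its derivative $X$ at $v_0$ satisfies $-u(Xu)\ge2c\norm u^2$. The Lax--Milgram lemma shows that $X$ is an isomorphism from $\cV_0$ onto $\{h\in\mH^1(\T;\R):\int h=0\}$. The analytic inverse function theorem and (i) finish the proof.
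\end{proof}

\section{Failure of pure-state $v$-representability}\label{sec:pure}

Throughout this section $q=1$. By Theorems~\ref{thm:rep} and~\ref{thm:HK}(i), it suffices to find a potential $v$ and a density in $\Dens(v)$ that does not come from a pure ground state of the \emph{same} operator $H_N(v)$.

\subsection{Two particles}
Let $N=2$ and $\theta=0$. We write $(x,y)$ for the coordinates and put $H_\lambda=-\Delta-\lambda\cos(x-y)$.

\begin{lemma}[A triple crossing]\label{lem:crossing}
There is $\lambda_0>0$ such that the ground-state space of $H_{\lambda_0}$ is spanned by three smooth states $\Psi_0=\overline{\Psi_0}$, $\Psi_+$ and $\Psi_-=\overline{\Psi_+}$, of total momenta $0$, $1$ and $-1$. They satisfy
\begin{equation}\label{eq:nondeg}
\rho_{\Psi_0,\Psi_+}\ne0,\qquad\rho_{\Psi_-,\Psi_+}\neq0,\qquad\inner{\Psi_0,\cos(x-y)\Psi_0}>\inner{\Psi_+,\cos(x-y)\Psi_+}.
\end{equation}
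\end{lemma}

\begin{proof}
An antisymmetric state of total momentum $K\in\Z$ has the form $\ee^{\ii K(x+y)/2}\phi(x-y)$, with $\phi$ odd and $\phi(r+2\pi)=(-1)^K\phi(r)$. On such states $H_\lambda$ acts as $K^2/2+h_\lambda$, where $h_\lambda=-2\partial_r^2-\lambda\cos r$ on $(0,\pi)$. The boundary condition at $0$ is Dirichlet. At $\pi$ it is Dirichlet for even $K$ and Neumann for odd $K$.

Let $\alpha(\lambda)$ and $\beta(\lambda)$ be the lowest eigenvalues of $h_\lambda$ in these two cases. They are simple. Let $f$ and $g$ be the positive normalized eigenfunctions, and put
\[
c_f=\int_0^\pi f^2\cos r\dd r,\qquad c_g=\int_0^\pi g^2\cos r\dd r.
\]
The ground-state energy of $H_\lambda$ is $\min(\alpha,\beta+\frac12)$. The first value belongs to $K=0$ and the second to $K=\pm1$.

Use $\cos(r/2)g$ as a trial function for $\alpha$. An integration by parts gives $(\alpha-\beta)\int g^2\cos^2(r/2)\le\frac12\int g^2\sin^2(r/2)$, that is,
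\begin{equation}\label{eq:trial}
(\alpha-\beta)(1+c_g)\le\tfrac12(1-c_g).
\end{equation}
As $\lambda\to\infty$, trial functions concentrated near $0$ show that $\beta\le-\lambda+o(\lambda)$. Since $\beta\ge-\lambda c_g$, we get $c_g\to1$, and so $\limsup(\alpha-\beta)\le0$. At $\lambda=0$ we have $\alpha-\beta=\frac32$. Hence $\alpha-\beta=\frac12$ at some $\lambda_0>0$. There the ground states are spanned by
\[
\Psi_0=\frac{f(x-y)}{2\sqrt\pi},\qquad\Psi_\pm=\frac{\ee^{\pm\ii(x+y)/2}g(x-y)}{2\sqrt\pi},
\]
with $f$ and $g$ extended as above. They are smooth by elliptic regularity, and
\[
\rho_{\Psi_0,\Psi_+}(x)=\frac{\ee^{\ii x}}\pi\int_0^\pi fg\cos(r/2)\dd r\neq0,\qquad\rho_{\Psi_-,\Psi_+}(x)=\frac{\ee^{2\ii x}}\pi\,c_g.
\]

If $c_g=0$, then \eqref{eq:trial} is an equality, and $\cos(r/2)g$ is an eigenfunction with eigenvalue $\alpha$. But
\[
(h_{\lambda_0}-\alpha)\big(\cos(r/2)g\big)=2\sin(r/2)g'\not\equiv0.
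\]
So $c_g\ne0$.

Finally, $f'g-fg'$ vanishes at $0$ and has derivative $-fg/4<0$. So $f/g$ is strictly decreasing, and $f^2-g^2$ changes sign exactly once, from positive to negative, at some $r_0$. Therefore $c_f-c_g=\int_0^\pi(f^2-g^2)(\cos r-\cos r_0)\dd r>0$.
\end{proof}

At $\lambda_0$ the states $\Psi_0$ and $\Psi_\pm$ all have constant density. We now separate their densities while keeping the degeneracy.

\begin{proof}[Proof of Theorem~\ref{thm:pure} for $N=2$]
For an integer $k\geq5$, to be chosen large, let $A_k=\ee^{\ii kx}+\ee^{\ii ky}$ and
\[
H_{\lambda,\epsilon}=H_\lambda+\epsilon(A_k+A_{-k}).
\]
This corresponds to the external potential $2\epsilon\cos kx$. The operator commutes with the simultaneous translation of both particles by $2\pi/k$. The states $\Psi_0,\Psi_\pm$ lie in three different eigenspaces of this translation. By analytic perturbation theory \cite[Chapter VII]{Kat76}, they continue to eigenfunctions of $H_{\lambda,\epsilon}$ for $(\lambda,\epsilon)$ near $(\lambda_0,0)$. We keep their names, with $\Psi_0$ real and $\Psi_-=\overline{\Psi_+}$. Their eigenvalues $E_0$ and $E_+=E_-$ are analytic and lie below the rest of the spectrum. Put $d=E_0-E_+$.

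\smallskip
\emph{Step 1: derivatives of $d$.} By \eqref{eq:nondeg}, $\partial_\lambda d(\lambda_0,0)\ne0$. Also $\partial_\epsilon d(\lambda,0)=0$, since the densities are constant at $\epsilon=0$. We claim that $\partial_\epsilon^2d(\lambda_0,0)\neq0$ for large $k$.

Let $\Psi$ be $\Psi_0$ or $\Psi_+$ at $(\lambda_0,0)$, and let $L=H_{\lambda_0}-E_0(\lambda_0,0)$. By conservation of momentum, the coefficient of $\epsilon^2$ in the corresponding eigenvalue is $-R(k)-R(-k)$, where
\[
R(k)=\inner{A_k\Psi,L^{-1}A_k\Psi}=2\inner{A_k\Psi,L^{-1}\ee^{\ii kx}\Psi}.
\]
Here $L$ acts on the subspace of $\mL^2(\T^2)$ with the total momentum of $\ee^{\ii kx}\Psi$. On it $L\ge k^2/4$ for large $|k|$. Put $p=-\ii\partial_x$ and
\[
\Phi=k^{-2}\Psi-2k^{-3}p\Psi+4k^{-4}p^2\Psi.
\]
Since $\Psi$ is smooth and $L\Psi=0$,
\[
L(\ee^{\ii kx}\Phi)=\ee^{\ii kx}(k^2+2kp+L)\Phi=\ee^{\ii kx}\Psi+O(|k|^{-3})\quad\text{in }\mL^2.
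\]
Thus $L^{-1}\ee^{\ii kx}\Psi=\ee^{\ii kx}\Phi+O(|k|^{-5})$. By smoothness, $\inner{\ee^{\ii ky}\Psi,\ee^{\ii kx}\Phi}$ decays faster than any power of $k$. So $R(k)=2\inner{\Psi,\Phi}+O(|k|^{-5})$, and
\[
R(k)+R(-k)=4k^{-2}+8k^{-4}\norm{\nabla\Psi}^2+O(k^{-5}).
\]
The states $\Psi_0$ and $\Psi_+$ have the same energy. By \eqref{eq:nondeg} their interaction energies differ, hence so do their kinetic energies. This proves the claim. Fix such a $k$.

\smallskip
\emph{Step 2: the perturbed crossing.} The implicit function theorem gives $\lambda(\epsilon)=\lambda_0+O(\epsilon^2)$ with $d(\lambda(\epsilon),\epsilon)=0$. Along this curve, the Hellmann--Feynman formula yields
\[
\int_\T2\cos(kx)\,(\rho_{\Psi_0}-\rho_{\Psi_+})\dd x=\partial_\epsilon d=\epsilon\,\partial_\epsilon^2d(\lambda_0,0)+O(\epsilon^2).
\]
Fix a small $\epsilon\ne0$, and put $\lambda=\lambda(\epsilon)$ and $v_*=2\epsilon\cos kx$. The ground-state space of $H_2(v_*)$ is spanned by $\Psi_0,\Psi_\pm$. We have $\rho_{\Psi_0}\ne\rho_{\Psi_+}=\rho_{\Psi_-}$. By continuity, $\rho_{\Psi_0,\Psi_+}\neq0$ and $\rho_{\Psi_-,\Psi_+}\neq0$.

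\smallskip
\emph{Step 3: the density.} Let $\rho_*=\frac12(\rho_{\Psi_0}+\rho_{\Psi_+})\in\Dens(v_*)$. The density of a ground state $a_0\Psi_0+a_+\Psi_++a_-\Psi_-$ is
\[
|a_0|^2\rho_{\Psi_0}+(1-|a_0|^2)\rho_{\Psi_+}+2\operatorname{Re}\big[(\bar a_0a_++\bar a_-a_0)\rho_{\Psi_0,\Psi_+}\big]+2\operatorname{Re}\big[\bar a_-a_+\rho_{\Psi_-,\Psi_+}\big].
\]
Let $\zeta=\ee^{2\pi\ii/k}$. Translation by $2\pi/k$ fixes $\rho_{\Psi_0}$ and $\rho_{\Psi_+}$. It multiplies $\rho_{\Psi_0,\Psi_+}$ by $\zeta$ and $\rho_{\Psi_-,\Psi_+}$ by $\zeta^2$. The numbers $1,\zeta^{\pm1},\zeta^{\pm2}$ are distinct. So the density above equals $\rho_*$ only if
\[
|a_0|^2=\tfrac12,\qquad\bar a_0a_++\bar a_-a_0=0,\qquad\bar a_-a_+=0.
\]
These equations force $a_+=a_-=0$, which contradicts the normalization.
\end{proof}

\subsection{More particles}
Let $N=m+2$ with $m\ge1$, and let $\ee^{\ii\theta}=(-1)^m$. We use a square well that binds $m$ particles and has a zero-energy resonance. Resonant wells transmit particles in the zero-width limit \cite{GH10}; we prove the version that we need. Let
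\[
h_\kappa=-\partial_x^2-\kappa^21_{[0,m\pi/\kappa]}
\]
on the torus with flux $\theta$. Denote its eigenvalues by $\mu_1^\kappa\le\mu_2^\kappa\le\dots$, and choose orthonormal eigenfunctions $\phi_j^\kappa$. Let $\nu_1\le\nu_2\le\dots$ be the eigenvalues of the \emph{periodic} operator $-\partial_x^2$.

\begin{lemma}\label{lem:well}
Along some sequence $\kappa\to\infty$ the following holds.
\begin{enumerate}[label=(\alph*)]
\item For $j\le m$, $\mu_j^\kappa\to-\infty$ and $|\phi_j^\kappa|^2\to\delta_0$ weakly as measures on $\T$.
\item For $j\ge1$, $0\le\mu_{m+j}^\kappa\to\nu_j$ and $\phi_{m+j}^\kappa\to\xi_j$ in $\mL^2(0,2\pi)$. Here $(\xi_j)$ is an orthonormal basis of periodic eigenfunctions with eigenvalues $\nu_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the line, the zero-energy solution of $-\partial_x^2-1_{[0,m\pi]}$ that equals $1$ for $x<0$ has exactly $m$ zeros. By Sturm's oscillation theorem, this operator has $m$ negative eigenvalues. Cutting off and rescaling the eigenfunctions gives $\mu_m^\kappa\le-c\kappa^2$ for large $\kappa$.

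Let $\chi\in C^\infty(\T;\R)$ vanish near $0$, and let $j\le m$. For large $\kappa$,
\[
0\le\norm{(\chi\phi_j^\kappa)'}^2=\mu_j^\kappa\norm{\chi\phi_j^\kappa}^2+\norm{\chi'\phi_j^\kappa}^2.
\]
Hence $\norm{\chi\phi_j^\kappa}\to0$, which proves (a).

Imposing Neumann conditions at both ends of the well leaves exactly $m$ negative eigenvalues. So $\mu_{m+1}^\kappa\ge0$. At energy $z$, the transfer matrix across the well is
\[
\begin{pmatrix}\cos\gamma&t^{-1}\sin\gamma\\-t\sin\gamma&\cos\gamma\end{pmatrix},\qquad t=\sqrt{\kappa^2+z},\quad\gamma=\frac{m\pi t}\kappa=m\pi+O(\kappa^{-2}).
\]
It tends to $(-1)^mI$, locally uniformly in $z\in\C$. So the trace $\Delta_\kappa(z)$ of the transfer matrix over one period tends to $2(-1)^m\cos(2\pi\sqrt z)$.

By Floquet theory \cite[Chapter II]{MW66}, the eigenvalues of $h_\kappa$ are the zeros of $\Delta_\kappa-2(-1)^m$, and their multiplicities equal the orders of these zeros. Hurwitz's theorem gives $\mu_{m+j}^\kappa\to\nu_j$.

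Outside the well, $\phi_{m+j}^\kappa$ solves the free equation at bounded energy. So its Cauchy data at the ends of the well are bounded, and it is bounded inside the well. Along a diagonal subsequence it converges in $\mL^2$ to a free solution $\xi_j$ with energy $\nu_j$. The sign $(-1)^m$ of the transfer matrix cancels $\ee^{\ii\theta}$, so $\xi_j$ is periodic. The $\xi_j$ are orthonormal and exhaust all multiplicities, so they form a basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure} for $N\ge3$]
Keep $\lambda$, $v_*$ and $\rho_*$ from the case $N=2$, and put $w=-\lambda\cos$. Write $H_2$ and $E_2$ for the periodic two-particle operator and its ground-state energy. Let $Y$ be the linear span of the two-particle set $\Dens(v_*)$, and put
\[
\cU=\{u-u(0):u\in Y\}.
\]
This is a finite-dimensional space of smooth functions that vanish at $0$. The only $\rho\in\Dens(v_*)$ with $\int u\rho=\int u\rho_*$ for all $u\in\cU$ is $\rho_*$, as one sees by taking $u=\rho-\rho_*$ up to a constant.

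Define $v_\kappa=v_*-mw-\kappa^21_{[0,m\pi/\kappa]}$ and $\Lambda_\kappa=\mu_1^\kappa+\dots+\mu_m^\kappa$. For $u\in\cU$,
\[
H_N(v_\kappa+u)-\Lambda_\kappa=T_\kappa+B_u,\qquad T_\kappa=\sum_{j=1}^N(h_\kappa)_{x_j}-\Lambda_\kappa,
\]
where $B_u=\sum_j(v_*+u-mw)(x_j)+\sum_{i<j}w(x_i-x_j)$. For a continuous symmetric function $B$ on $\T^N$, put $B^0(x,y)=B(0,\dots,0,x,y)$. Then
\begin{equation}\label{eq:B0}
B_u^0(x,y)=c_0+(v_*+u)(x)+(v_*+u)(y)+w(x-y),
\end{equation}
with a constant $c_0$ that does not depend on $u$.

\smallskip
\emph{Step 1: reduction to two particles.} Define an isometry $J_\kappa$ from the two-particle space to the $N$-particle space by
\[
J_\kappa(\xi_j\wedge\xi_l)=\phi_1^\kappa\wedge\dots\wedge\phi_m^\kappa\wedge\phi_{m+j}^\kappa\wedge\phi_{m+l}^\kappa .
\]
This vector is an eigenvector of $T_\kappa$, with eigenvalue $\mu_{m+j}^\kappa+\mu_{m+l}^\kappa\to\nu_j+\nu_l$. On the orthogonal complement of the range of $J_\kappa$ we have $T_\kappa\ge|\mu_m^\kappa|\to\infty$.

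By Lemma~\ref{lem:well}, the measures $\overline{\phi_i^\kappa}\phi_{i'}^\kappa\dd x$ converge weakly. The limit is $\delta_{ii'}\delta_0$ if $i,i'\le m$, it is $0$ if exactly one index is at most $m$, and it is $\overline{\xi_{i-m}}\xi_{i'-m}\dd x$ otherwise. Expanding the determinants, we find
\begin{equation}\label{eq:weak}
J_\kappa^*BJ_\kappa\to B^0\quad\text{in the weak operator topology.}
\end{equation}

Let $u_\kappa\to u$ in $\cU$, and let $\Psi_\kappa$ be ground states of $T_\kappa+B_{u_\kappa}$, with energies $e_\kappa$. Take as trial states the images under $J_\kappa$ of finite combinations of the $\xi_j\wedge\xi_l$. By \eqref{eq:B0} and \eqref{eq:weak},
\[
\limsup e_\kappa\le c_0+E_2(v_*+u).
\]
In particular $\inner{\Psi_\kappa,T_\kappa\Psi_\kappa}\le C$. Hence $\norm{\Psi_\kappa-J_\kappa\Phi_\kappa}\to0$, where $\Phi_\kappa=J_\kappa^*\Psi_\kappa$. Moreover, the squared norm of the part of $\Phi_\kappa$ that involves an index $l\ge l_0$ is at most $C/\mu^\kappa_{m+l_0}$, which tends to $C/\nu_{l_0}$. So $(\Phi_\kappa)$ is precompact in $\mL^2$.

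Let $\Phi$ be the limit of a subsequence. It is normalized. Along that subsequence, Fatou's lemma and \eqref{eq:weak} give
\[
\liminf\inner{\Psi_\kappa,T_\kappa\Psi_\kappa}\ge\norm{\nabla\Phi}^2,\qquad\inner{\Psi_\kappa,B\Psi_\kappa}\to\inner{\Phi,B^0\Phi}
\]
for every continuous symmetric $B$. We conclude that $e_\kappa\to c_0+E_2(v_*+u)$. Every such limit $\Phi$ is a ground state of $H_2(v_*+u)$, and along its subsequence
\begin{equation}\label{eq:moments}
\int u'\rho_{\Psi_\kappa}\to\int u'\rho_\Phi\qquad\text{for all }u'\in\cU.
\end{equation}

\smallskip
\emph{Step 2: conclusion.} By Step 1,
\[
E(v_\kappa+u)-\Lambda_\kappa-c_0-\int u\rho_*\ \longrightarrow\ E_2(v_*+u)-\int u\rho_*,
\]
uniformly for $u$ in the closed unit ball of $\cU$. The space $\cU$ contains no non-zero constants. So by the proof of Theorem~\ref{thm:HK}(i), the right side has its only maximum at $u=0$. Hence maximizers $u_\kappa$ of the left side on that ball tend to $0$, and they are interior for large $\kappa$. Lemma~\ref{lem:first} provides $\rho_\kappa\in\Dens(v_\kappa+u_\kappa)$ with
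\[
\int u\rho_\kappa=\int u\rho_*\qquad\text{for all }u\in\cU.
\]

Suppose that, for infinitely many $\kappa$, $\rho_\kappa$ were the density of a pure ground state of $H_N(v_\kappa+u_\kappa)$. By \eqref{eq:moments}, some ground state $\Phi$ of $H_2(v_*)$ would satisfy $\int u\rho_\Phi=\int u\rho_*$ for all $u\in\cU$. Then $\rho_\Phi=\rho_*$, which contradicts the case $N=2$. So for large $\kappa$ in the sequence, $\rho_\kappa$ is the required density.
\end{proof}

\section{Concluding remarks}

On the one-dimensional torus, the ensemble ground-state densities do not depend on the interaction, and they determine the potential in a Lipschitz-stable way, for any number of particles with any spin. The parity of $N$ matters only for pure states. We mention three questions that are not answered here.
\begin{enumerate}[label=(\roman*)]
\item Theorem~\ref{thm:positive} concerns the total density. Spin density functional theory would need positivity of each occupied spin component. Step 1 of our proof does not give this, because the torus would be cut for one spin value only.
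\item In the exceptional case we have not determined which densities with zeros are $v$-representable.
\item The interaction in Theorem~\ref{thm:pure} is specially tuned. It would be useful to know for which interactions, for instance repulsive contact interactions, every element of $\cD_N$ comes from a pure ground state.
\end{enumerate}

\end{document}
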